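\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Post-Newtonian Expansion of the Vlasov-Nordstr\"om System \\
       to All Orders and for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
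\maketitle

\begin{abstract}\noindent
The Vlasov-Nordstr\"om system couples collisionless matter to a relativistic
scalar gravitational field. We show that its solutions with matched initial data
have an asymptotic expansion to every order in $c^{-1}$, where $c$ is the speed of
light. For smooth, compactly supported densities of any size the expansion holds on
every bounded time interval. It holds for all times if the density of the Newtonian
limit decays like $|t|^{-2-\delta}$, and a counterexample shows that this is false
without a decay condition. Under the same condition we construct solutions without
incoming radiation. The total energy lost by their matter is given by a monopole and
quadrupole formula of order $c^{-5}$, with an error ${\cal O}(c^{-7})$.
\end{abstract}


\section{Introduction and Main Results}

The motion of slow gravitating matter is usually computed from an expansion in
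powers of $c^{-1}$, and the effects of radiation are expected at order $c^{-5}$;
see \cite{blanchet}. For Einstein's equations much of this procedure is formal.
A model in which it can be tested is a collisionless gas in Nordstr\"om's scalar
theory of gravitation. In the formulation of \cite{carein,calee} the equations are
\begin{equation}\label{VN}\tag{VN{\tt c}}
  \left.
  \begin{array}{c}\displaystyle
    S(f)-\Big[S(\phi)p+\gamma c^2\nabla_x\phi\Big]\cdot\nabla_p f=4S(\phi)f,
    \\[1ex] \displaystyle
    -\dt^2\phi+c^2\Delta_x\phi=4\pi\mu,\qquad \mu=\int\gamma f\,dp.
  \end{array}\right\}
\end{equation}
Here $f(t,x,p)\ge0$ is the density of particles on the phase space $\R^3\times\R^3$,
$\phi(t,x)$ is the gravitational potential, and
\[ \gamma=(1+c^{-2}p^2)^{-1/2},\qquad \hat p=\gamma p,\qquad
   S=\dt+\hat p\cdot\nabla_x. \]
Throughout, $f(0)=f^\circ\in C^\infty(\R^3\times\R^3)$ is nonnegative, independent
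of $c$, and supported in $\{|x|\le R^\circ,\ |p|\le R^\circ\}$.

For fixed $c$, local classical solutions were obtained in \cite{carein} and global
ones in \cite{calo}. Calogero and Lee \cite{calee}, following the method of
\cite{schaeffer}, proved convergence to the Vlasov-Poisson system as $c\to\infty$.
Bauer \cite[Thm.~1.1]{bauer} justified the 1.5 post-Newtonian approximation, with an
error ${\cal O}(c^{-4})$ in $f$, on a local time interval independent of $c$. As far
as we know this is the highest order reached for (\ref{VN}), and it does not include
radiation reaction. The leading term of the radiated flux was found in \cite{bkrr},
under the assumption that global solutions without incoming radiation exist and obey
bounds uniform in $c$. A quadrupole formula for the Einstein-Vlasov system, also under
assumptions on the solution, is proved in \cite{aak}.

For the Vlasov-Maxwell system the orders 1 and 1.5 are treated in
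\cite{baukun,bauerVM}, and small solutions without incoming radiation are constructed
in \cite{caloret}. Approximations of arbitrary order are known for that system near
stable homogeneous equilibria \cite{hnr}, and for cosmological perfect fluids locally
in time \cite{oliynyk}. Non-relativistic limits uniform in time are known for
instantaneous short-range interactions \cite{hongpan} and for a linearized
Vlasov-Maxwell system \cite{smith}.

In this paper we remove the restriction on the order from the theorem of \cite{bauer}
and treat arbitrary bounded time intervals. For dispersing matter we treat the whole
time axis.

Put $\eps=c^{-1}$ and $U=c^2\phi$. Even for free streaming, an expansion of $f$ at
fixed $p$ contains growing powers of $t$. We therefore use the velocity as variable
and set
\[ v=\hat p,\qquad g(t,x,v)=\gamma^{-4}f(t,x,p). \]
Then $\gamma^2=1-\eps^2v^2$ and $dp=\gamma^{-5}dv$. Along characteristics
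$\dot v=-\gamma^2(\nabla U+\eps^2v\,\dt U)$ and $\dot g=4\eps^2\gamma^2(\dt U)g$.
With $\tilde S=\dt+v\cdot\nabla_x$, the system (\ref{VN}) becomes
\begin{gather}
  \tilde Sg=(1-\eps^2v^2)\Big[(\nabla U+\eps^2v\,\dt U)\cdot\nabla_vg
  +4\eps^2(\dt U)\,g\Big], \label{vlasov}\\
  \Delta U-\eps^2\dt^2U=4\pi\mu,\qquad \mu=\int g\,dv. \label{wave}
\end{gather}
The retarded solution of the wave equation is $U=\cR\mu$, where
\begin{equation}\label{ret}
  (\cR\sigma)(t,x)=-\int\sigma(t-\eps|x-y|,y)\,\frac{dy}{|x-y|}.
\end{equation}
Formally $\cR=\sum_j\eps^jK_j\dt^j$ with
\[ (K_j\sigma)(x)=\frac{(-1)^{j+1}}{j!}\int|x-y|^{j-1}\sigma(y)\,dy. \]
The datum $g^\circ=g(0)$ is a smooth function of $(\eps^2,x,v)$ for small $\eps$. Let
$g_n^\circ$ be its Taylor coefficients in $\eps$; they are supported in
${\rm supp}\,f^\circ$ and vanish for odd $n$. We insert $g=\sum\eps^ng_n$ and
$U=\sum\eps^nU_n$ into (\ref{vlasov}) and into $U=\cR\mu$. At order zero we find the
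Vlasov-Poisson system
\begin{equation}\label{VP}\tag{VP}
  \tilde Sg_0=\nabla U_0\cdot\nabla_vg_0,\quad U_0=K_0\mu_0,\quad
  \mu_0=\int g_0\,dv,\quad g_0(0)=f^\circ.
\end{equation}
At order $n\ge1$ we find, with $A=v\cdot\nabla_v+4$, the linear system
\begin{equation}\label{LVP}\tag{LVP$_n$}
  \left.
  \begin{array}{c}\displaystyle
    \tilde Sg_n=\sum_{i+j=n}\nabla U_i\cdot\nabla_vg_j
    +\sum_{i+j=n-2}\Big(\dt U_i\,Ag_j-v^2\nabla U_i\cdot\nabla_vg_j\Big)
    \\[3ex] \displaystyle
    {}-\sum_{i+j=n-4}v^2\,\dt U_i\,Ag_j,
    \\[3ex] \displaystyle
    U_n=\sum_{j=0}^nK_j\dt^j\mu_{n-j},\qquad \mu_n=\int g_n\,dv,\qquad
    g_n(0)=g_n^\circ.
  \end{array}\right\}
\end{equation}
These systems have unique smooth solutions for all $t\in\R$; see Section~\ref{prop}.
We define $f_n$ as the coefficient of $\eps^n$ in the formal expansion of
$\gamma^4\sum_m\eps^mg_m(t,x,\gamma p)$ at fixed $p$. We write
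$g^{[N]}=\sum_{n=0}^N\eps^ng_n$, and likewise $f^{[N]}$, $\mu^{[N]}$, $U^{[N]}$, with
$U^{[-1]}=0$. The data matched to order $N$ are
\begin{equation}\label{IC}
  f(0)=f^\circ,\qquad \phi(0)=c^{-2}U^{[N]}(0),\qquad
  \dt\phi(0)=c^{-2}\dt U^{[N-1]}(0).
\end{equation}
The time derivative is truncated one order earlier than the field. With this choice
the data are exactly those of a retarded field; see (\ref{past}) below.

Let $\tau=(1+t^2)^{1/2}$, $\dot\tau=t/\tau$ and $\Omega_R=\{(t,x):|x|\le R\tau\}$. On
a time interval $I$ we consider the following condition on the solution of (\ref{VP}):
\begin{equation}\label{D}\tag{D}
  \sup_{t\in I}\ \tau^{2+\delta}\|\mu_0(t)\|_\infty<\infty
  \quad\mbox{for some }\delta>0.
\end{equation}
It holds automatically if $I$ is bounded. It holds on $\R$ for small data \cite{bd},
but we make no smallness assumption. Densities are measured by
\[ |g(t)|_k=\max_{|\alpha|+|\beta|\le k}
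   \big\|(\tau\nabla_x+\dot\tau\nabla_v)^\alpha(\tau^{-1}\nabla_v)^\beta
   g(t)\big\|_\infty, \]
which on bounded time intervals is equivalent to the $C^k$-norm.

\begin{theorem}\label{main}
Let $I=[0,T]$ with $T>0$ arbitrary, or let $I=[0,\infty[$ and assume (\ref{D}).
For all $N,k\in\N_0$ and $R>0$ there are constants $c^\ast$ and $M$ with the following
property. If $c\ge c^\ast$, then the unique classical solution of (\ref{VN}) with
data (\ref{IC}) satisfies
\begin{equation}\label{est}
\begin{aligned}
  |g(t)-g^{[N]}(t)|_k&\le Mc^{-N-1}\ln^M(2+|t|), \\
  |\partial_x^\alpha(\mu-\mu^{[N]})(t,x)|&\le Mc^{-N-1}\tau^{-3-|\alpha|}
     &&(x\in\R^3), \\
  |\partial_x^\alpha(c^2\phi-U^{[N]})(t,x)|&\le Mc^{-N-1}\tau^{-1-|\alpha|}
     &&(|x|\le R\tau), \\
  |\partial_x^\alpha\dt(c^2\phi-U^{[N]})(t,x)|&\le Mc^{-N}\tau^{-2-|\alpha|}
     &&(|x|\le R\tau)
\end{aligned}
\end{equation}
for all $t\in I$ and $|\alpha|\le k$. If $I=[0,T]$, then also
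\begin{equation}\label{estf}
  \|f(t)-f^{[N]}(t)\|_{C^k(\R^6)}\le Mc^{-N-1}\qquad(t\in I).
\end{equation}
\end{theorem}

The setting of \cite[Thm.~1.1]{bauer} is the case $N=3$. Indeed, by
Theorem~\ref{rad}(a) below, $f^{[3]}$ and $c^{-2}U^{[2]}$ are the approximations $f^D$
and $\phi^D$ of that paper, and $U_3$ depends only on $t$. So (\ref{IC}) differs from
the data used there by a constant in $\phi(0)$, which has no influence on $f$.

For an isolated system no data for the field should have to be chosen. As in
\cite{bkrr}, we call (\ref{vlasov}) coupled to $U=\cR\mu$ the {\em retarded system}.
Its solutions are the solutions of (\ref{VN}) without incoming radiation. Here a
single solution has the expansion to all orders.

\begin{theorem}\label{retthm}
Let $I=\,]-\infty,T]$ with $T>0$, or $I=\R$, and assume (\ref{D}). There is a family
of classical solutions $(f,\phi)$ of the retarded system on $I$, defined for all large
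$c$, such that
\begin{itemize}
\item[(a)] $f(0)=f^\circ$, and $f$ vanishes for $(t,x)\notin\Omega_{R_0}$, where $R_0$
  does not depend on $c$;
\item[(b)] for all $N,k,R$ there are $c^\ast$ and $M$ such that (\ref{est}) holds for
  $t\in I$, $|\alpha|\le k$ and $c\ge c^\ast$.
\end{itemize}
Two families with these properties agree for all large $c$.
\end{theorem}

Next we identify the radiative terms. Let
\[ \cE_{\rm kin}(t)=\frac12\int\!\!\int v^2g_0\,dv\,dx,\qquad
   Q(t)=\int\Big(x\otimes x-\frac13|x|^2\,{\rm id}\Big)\mu_0\,dx \]
be the kinetic energy and the quadrupole moment of the Newtonian solution, and write
$|Q|^2=\sum_{i,j}Q_{ij}^2$.

\begin{theorem}\label{rad}
\begin{itemize}
\item[(a)] We have $g_1=g_3=0$, $U_1=0$ and $U_3=-\frac83\dot\cE_{\rm kin}(t)$.
  Moreover $U_5=K_0\mu_5+W$, where up to a function affine in $x$
  \[ W=\frac1{30}\,x\cdot Q^{(5)}(t)x-\frac49\,\cE_{\rm kin}^{(3)}(t)\,|x|^2, \]
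  and $g_5$ is determined by $g_5(0)=0$ and
  \[ \tilde Sg_5-\nabla U_0\cdot\nabla_vg_5-\nabla K_0\mu_5\cdot\nabla_vg_0
     =\nabla W\cdot\nabla_vg_0+\dot U_3\,Ag_0. \]
\item[(b)] Assume (\ref{D}) on $\R$, and let $f$ be the solution from
  Theorem~\ref{retthm}. Then the energy of the matter,
  $\cE_{\rm mat}(t)=c^2\int\!\!\int\sqrt{1+c^{-2}p^2}\,f\,dp\,dx$, has limits as
  $t\to\pm\infty$, and
  \[ \cE_{\rm mat}(\infty)-\cE_{\rm mat}(-\infty)
     =-\frac1{c^5}\int_\R\Big(\frac{64}9\,\dot\cE_{\rm kin}^2
     +\frac1{30}\,|Q^{(3)}|^2\Big)\,dt+{\cal O}(c^{-7}). \]
  The integral is positive unless $f^\circ=0$.
\end{itemize}
\end{theorem}

The integrand in (b) is the flux of \cite[Thm.~1.9]{bkrr}, written in terms of
multipoles. The new point is that the solutions are constructed, and that this flux is
shown to account for the energy which the matter loses.

Finally, some condition on the Newtonian solution is needed on unbounded intervals.

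\begin{theorem}\label{counter}
There is a nonnegative $f^\circ\in C_c^\infty(\R^6)$ with the following property. For
every $N\ge2$ and all $c>2R^\circ$, with at most $N$ exceptions, the solution of
(\ref{VN}) with data (\ref{IC}) satisfies
\[ \limsup_{t\to\infty}\ t^{-1}\|\mu(t)-\mu^{[N]}(t)\|_\infty>0. \]
\end{theorem}

We do not decide what happens for Newtonian solutions which disperse more slowly than
(\ref{D}) requires. The expansions are asymptotic; their convergence is not claimed.

The proofs in \cite{calee,bauer} use pointwise representation formulas for the
derivatives of the field. We use instead an $L^2$-estimate for $\cR$ which is uniform
in $c$; its derivation from Huygens' principle is well known, see e.g.~\cite{ss}. Long
times are handled in expanding coordinates, a variant of the pseudo-conformal inversion
used in \cite{fopw}. In these coordinates the scaling symmetry of the wave equation
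lets the field gain two derivatives, as it does for Poisson's equation. The estimates
then become triangular up to exponentially decaying terms, and this replaces smallness.
Decay hypotheses in place of smallness were used before in \cite{rein90,pankavich}.

Section~\ref{prop} contains the facts we need about (\ref{VP}), (\ref{LVP}) and
(\ref{VN}). Theorems~\ref{main} and \ref{retthm} are proved together in
Section~\ref{mainproof}, and Theorems~\ref{rad} and \ref{counter} in
Section~\ref{radproof}. The linear estimates are derived in the appendix,
Section~\ref{append}, which uses only the definitions from Section~\ref{prop}.
\smallskip

\noindent
{\bf Notation:} $B_R$ is the ball of radius $R$ about the origin of $\R^3$. Sobolev and
$C^k$-norms refer to all variables except time. The letter $M$ stands for constants
which are independent of $c$ and of time, and $\Pi(s)$ stands for functions
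$M(1+|s|)^M$. Both may change from line to line. For a classical solution we require
$f\in C^1$, $\phi\in C^2$, and that $f$ has compact support on compact time intervals.


\section{Some properties of (\ref{VP}), (\ref{LVP}), and (\ref{VN})}\label{prop}

We introduce the coordinates
\[ t=\sinh s,\qquad \xi=\tau^{-1}x,\qquad \eta=\tau v-\dot\tau x, \]
so that $\tau=\cosh s$, $\dot\tau=\tanh s$ and $v=\dot\tau\xi+\tau^{-1}\eta$. Let $J$
be the interval of $s$ corresponding to $I$, and $J_\ell=J\cap[-\ell,\ell]$. As
functions of the new coordinates we put
\[ G=g,\qquad \nu=\tau^3\mu=\int G\,d\eta,\qquad V=\tau U,\qquad
   F=(E,\psi)=\tau^2(\nabla_xU,\eps\dt U), \]
and we call $F$ the {\em force} of $U$. The same letters are used for the coefficients
and the partial sums. Note that $E=\nabla_\xi V$, that $|g(t)|_k=\|G(s)\|_{C^k}$, and
that $\tau\dt=\partial_s-\dot\tau\,\xi\cdot\nabla_\xi$ on functions of $(t,x)$. Since
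$\ddot\tau=\tau^{-3}$, equation (\ref{vlasov}) reads $\cT G=\cL(F)G$ with
\begin{align*}
  \cT G&=\partial_sG+\tau^{-1}(\eta\cdot\nabla_\xi G-\xi\cdot\nabla_\eta G), \\
  \cL(F)G&=(1-\eps^2v^2)\Big[(E+\eps v\psi)\cdot\nabla_\eta G
     +4\eps\tau^{-1}\psi G\Big].
\end{align*}
Inserting $v=\dot\tau\xi+\tau^{-1}\eta$ gives
\begin{equation}\label{structure}
  \cL(F)G=a\cdot\nabla_\eta G+\eps\tau^{-1}(b\cdot\nabla_\eta G+b_0G),\qquad
  a=(1-\eps^2\dot\tau^2\xi^2)(E+\eps\dot\tau\xi\psi).
\end{equation}
Here $b$ and $b_0$ are linear in $F$, with coefficients polynomial in
$\eps,\dot\tau,\tau^{-1},\xi,\eta$. Since $a$ does not depend on $\eta$, there is an
$\R^4$-valued polynomial $q$ in the same variables such that
\begin{equation}\label{moment}
\begin{aligned}
  \int\cL(F)G\,d\eta&=\eps\tau^{-1}F\cdot\int qG\,d\eta, \\
  \int\cT G\,d\eta&=\partial_s\int G\,d\eta+\tau^{-1}\nabla_\xi\cdot\int\eta G\,d\eta.
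\end{aligned}
\end{equation}

Fix $R\ge1$. A function of $(s,\xi,\eta)$ is called {\em confined} if it vanishes for
$|\xi|>R$ and for $|\eta|>\Pi(s)$. Let $\cZ^k$ be the Hilbert space of functions
$\theta(s,\xi)$, $s\in J$, which vanish for $|\xi|>R$ and for $s=0$, and for which
$\|\theta\|_{\cZ^k}=Z_k(\theta;\infty)$ is finite, where
\[ Z_k(\theta;\ell)^2=\int_{J_\ell}\Big(\tau\|\partial_s\theta\|_{H^{k-1}}^2
   +\tau^{-1}\|\theta\|_{H^k}^2\Big)\,ds. \]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{supZ}
  \|\theta(s)\|_{H^{k-1}}\le MZ_k(\theta;|s|).
\end{equation}
If $J$ begins at $0$, we extend $\theta$ by zero to $s<0$. With
$u=\cR(\tau^{-3}\theta)$ we write $V[\theta]=\tau u$, and $F[\theta]$ for the force of
$u$. We admit $\eps=0$, in which case $F[\theta]=(\nabla K_0\theta,0)$ and $I$ may be
any closed interval containing $0$.

The following estimate is proved in Section~\ref{linproof}.

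\begin{proposition}\label{linear}
Let $k\ge5$, $\varrho\ge0$ and $\theta\in\cZ^k$. Let $D\in C(J;H^k)$ solve
\begin{equation}\label{lineq}
  \cT D=\cL(F)D+\cL(F[\theta])\bar G+r,
\end{equation}
where $D$, $\bar G$ and $r$ are confined and, for all $\ell\ge0$ and $s\in J$,
\begin{gather*}
  \|F\|_{L^2(J_\ell;H^k(B_R))}\le\Pi(\ell),\qquad
  \|\bar G(s)\|_{H^{k+1}}\le\Pi(s),\qquad \|D(0)\|_{H^k}\le\varrho, \\
  \|r(s)\|_{H^k}+\tau\Big\|\int r(s)\,d\eta\Big\|_{H^{k-1}}\le\varrho\,\Pi(s).
\end{gather*}
Put $\theta^\sharp(s)=\int(D(s)-D(0))\,d\eta$. Then for $0\le\eps\le\eps_0$
\[ \tn{\theta^\sharp}_k\le M\varrho+\frac12\tn{\theta}_k,\qquad
   \|D(s)\|_{H^k}\le\Pi(s)\big(\varrho+\tn{\theta}_k\big). \]
Here $\tn{\cdot}_k$ is an equivalent norm on $\cZ^k$. This norm, $\eps_0>0$ and the
constants depend only on $k$, $R$ and the functions $\Pi$ in the hypotheses.
\end{proposition}

We turn to (\ref{VP}). It has a unique global solution, which is smooth and has compact
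support on compact time intervals \cite{pfaffelmoser,lindner}. For $0<d\le d'$ one has
the standard bounds, see \cite{rein07},
\begin{align}
  \|\nabla U_0\|_\infty&\le M\|\mu_0\|_1^{1/3}\|\mu_0\|_\infty^{2/3}, \label{pot1}\\
  \|\nabla^2U_0\|_\infty&\le M\Big[d\,\|\nabla\mu_0\|_\infty
   +\big(1+\ln(d'/d)\big)\|\mu_0\|_\infty+(d')^{-3}\|\mu_0\|_1\Big]. \label{pot2}
\end{align}
Assume (\ref{D}) from now on. By (\ref{pot1}),
\[ R_0:=2R^\circ+2+\int_I\|\nabla U_0(t)\|_\infty\,dt<\infty, \]
and $|v|\le R_0$, $|\xi|\le R_0$ on the support of $g_0$. We always take $R\ge R_0$.

Let $\cS$ be the class of smooth functions of $(s,\xi)$ each of whose derivatives is
bounded on $J\times B$ for every ball $B$. Let $\cG$ be the class of smooth functions of
$(s,\xi,\eta)$ which are supported in ${\rm supp}\,G_0$ and each of whose derivatives is
bounded by some $\Pi(s)$. In both definitions derivatives in $s$ are included.

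\begin{proposition}\label{newton}
$G_0$ is confined, $G_0\in\cG$, and $\nu_0,V_0\in\cS$.
\end{proposition}

\proof There is nothing to prove on compact intervals, and (\ref{VP}) is reversible. So
let $I=[0,\infty[$. Put
\[ \Lambda(t)=\int_0^t(1+t')\|\nabla^2U_0(t')\|_\infty\,dt'. \]
If $\ddot z=-\nabla^2U_0\,z$ along a characteristic, then
$y(t)=|z(0)|+\sup_{[0,t]}|\dot z|$ satisfies $|z(t)|\le(1+t)y(t)$ and
$y(t)\le y(0)+\int_0^t\dot\Lambda y\,dt'$. Hence the Jacobian matrix of the flow is
bounded by $M\tau e^\Lambda$. The flow is symplectic, so its inverse obeys the same
bound, and $\|\nabla\mu_0\|_\infty\le M\tau e^\Lambda$. With $d'=\tau$ and
$d=\tau^{-4}e^{-\Lambda}$, (\ref{pot2}) gives
\begin{equation}\label{hess}
  \|\nabla^2U_0\|_\infty\le M\tau^{-3}+M(1+\ln\tau+\Lambda)\|\mu_0\|_\infty.
\end{equation}
By (\ref{D}), $\dot\Lambda\le M\tau^{-2}+M\tau^{-1-\delta}(1+\ln\tau+\Lambda)$.
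Therefore $\Lambda$ is bounded.

The next step is the argument of \cite{bd}. Choose $t_1$ with
$\Lambda(\infty)-\Lambda(t_1)\le1/3$. Let $z$ be the difference in position of two
characteristics in ${\rm supp}\,g_0$ which meet at time $t>t_1$. Put $w=\dot z(t)$ and
$m=\sup_{t_1\le t'<t}|z(t')|/(t-t')$. For $t_1\le t'<t$, Taylor's formula yields
\[ |z(t')+(t-t')w|\le m\int_{t'}^t(t''-t')(t-t'')\|\nabla^2U_0(t'')\|_\infty\,dt''
   \le\frac m3\,(t-t'). \]
Thus $m\le\frac32|w|$ and $\frac12(t-t_1)|w|\le|z(t_1)|\le M$. So the support of
$g_0(t,x,\cdot)$ has diameter at most $M/(t-t_1)$, and $\mu_0\le M\tau^{-3}$. Now
(\ref{pot1}) and (\ref{hess}) show that $|E_0|\le M$ and $\|E_0(s)\|_{C^1}\le\Pi(s)$.
Since $d\eta/ds=-E_0-\tau^{-1}\xi$ along characteristics, $G_0$ is confined.

We prove by induction on $k\ge1$ that $\|G_0(s)\|_{C^k}\le\Pi(s)$; for $k=0$ this is
clear. Differentiate $\cT G_0=E_0\cdot\nabla_\eta G_0$ exactly $k$ times, and let
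\[ y_j=\sum_{|\alpha|=j,\,|\beta|=k-j}
   \|\partial_\xi^\alpha\partial_\eta^\beta G_0\|_\infty,\qquad y_{-1}=0. \]
Consider the equation for a derivative occurring in $y_j$. The commutator with $\cT$ is
bounded by $M\tau^{-1}\sum_iy_i$. The terms with one derivative on $E_0$ are bounded by
$\Pi\,y_{j-1}$. The terms with more derivatives on $E_0$ are bounded by
$\Pi\|E_0\|_{C^k}$, by the induction hypothesis. Integration along characteristics and
Lemma~\ref{gronwall} give
\[ Y(s):=\sup_{[0,s]}\|G_0\|_{C^k}
   \le\Pi(s)\Big(1+\sup_{[0,s]}\|E_0\|_{C^k}\Big). \]
This settles $k=1$. For $k\ge2$, Schauder's estimate and interpolation yield
\[ \|E_0\|_{C^k}\le M\|\nu_0\|_{C^{k-1,1/2}}
   \le M\|\nu_0\|_{C^{k-1}}^{1/2}\|\nu_0\|_{C^k}^{1/2}\le\Pi\,Y^{1/2}. \]
Hence $Y\le\Pi(1+Y^{1/2})$, and so $Y\le\Pi$.

By (\ref{moment}), $\partial_s\nu_0=-\tau^{-1}\nabla_\xi\cdot\int\eta G_0\,d\eta$, and
the right-hand side decays exponentially with all its $\xi$-derivatives. Therefore all
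$\xi$-derivatives of $\nu_0$ and of $V_0=K_0\nu_0$ are bounded. The derivatives in $s$
follow inductively from the equations for $G_0$ and $\nu_0$. \qed

\begin{proposition}\label{hierarchy}
For each $n\ge1$ the system (\ref{LVP}) has a unique smooth solution on $I$ such that
$g_n$ has compact support on compact time intervals. It satisfies $G_n\in\cG$ and
$\nu_n,V_n\in\cS$. In particular, for $t\in I$,
\begin{equation}\label{symbol}
  |\dt^j\partial_x^\alpha\mu_n|\le M\tau^{-3-j-|\alpha|},\qquad
  |\dt^j\partial_x^\alpha U_n|\le M\tau^{-1-j-|\alpha|}\quad\mbox{in }\Omega_R.
\end{equation}
\end{proposition}

\proof Assume the assertion for all orders below $n$. Then
$\tau^{3+j}\dt^j\mu_{n-j}\in\cS$ for $1\le j\le n$, and these functions vanish for
$|\xi|>R_0$. Since the kernel of $K_j$ is homogeneous of degree $j-1$, it follows that
$V_n=K_0\nu_n+V_n'$ with a known $V_n'\in\cS$. We write $\nu_n=\nu_n(0)+\theta$. Then
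(\ref{LVP}) becomes
\begin{equation}\label{Gn}
  \cT G_n=E_0\cdot\nabla_\eta G_n+\nabla K_0\theta\cdot\nabla_\eta G_0+r_n,\qquad
  G_n(0)=g_n^\circ,
\end{equation}
together with $\theta=\int(G_n(s)-G_n(0))\,d\eta$. Here $r_n$ is the coefficient of
$\eps^n$ in $\cL(F')G^{[n-1]}$, where $F'$ is the force of
$U^{[n-1]}+\eps^n\tau^{-1}(V_n'+K_0\nu_n(0))$. Thus $r_n\in\cG$. By (\ref{moment}), every
derivative of $\tau\int r_n\,d\eta$ is bounded by some $\Pi$.

For given $\theta\in\cZ^k$ solve (\ref{Gn}) along the Newtonian characteristics. The
solution is supported in ${\rm supp}\,G_0$. By Proposition~\ref{linear} with $\eps=0$,
the affine map $\theta\mapsto\int(G_n(s)-G_n(0))\,d\eta$ is a contraction of $\cZ^k$ for
every $k\ge5$. Its fixed point does not depend on $k$, and
$\|G_n(s)\|_{H^k}\le\Pi(s)$, $\|\nu_n(s)\|_{H^{k-1}}\le M$ for all $k$. The derivatives
in $s$ are obtained inductively from (\ref{Gn}) and from
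\[ \partial_s\nu_n=-\tau^{-1}\nabla_\xi\cdot\int\eta G_n\,d\eta+\int r_n\,d\eta. \]
Uniqueness follows from the contraction property on compact intervals. \qed

Since (\ref{D}) holds on every compact interval, the $g_n$ exist on $\R$ for every
$f^\circ$.

It remains to discuss (\ref{VN}) with the data (\ref{IC}), which may grow at infinity.
Let
\begin{equation}\label{past}
  \mu^-(t,x)=\sum_{n=0}^N\eps^n\sum_{j=0}^{N-n}\frac{t^j}{j!}\,\dt^j\mu_n(0,x).
\end{equation}
This is a polynomial in $t$ which vanishes for $|x|>R^\circ$. For such sources the
expansion of $\cR$ is a finite sum and is exact. Hence
\begin{equation}\label{pastdata}
  (\cR\mu^-)(0)=U^{[N]}(0),\qquad \dt(\cR\mu^-)(0)=\dt U^{[N-1]}(0).
\end{equation}

\begin{proposition}\label{global}
For $c>2R^\circ$ the system (\ref{VN}) with data (\ref{IC}) has a unique classical
solution on $[0,\infty[$, and $\sup_{t\ge0}\|\mu(t)\|_1<\infty$.
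\end{proposition}

\proof If the data for the field are smooth and compactly supported, then by
\cite{carein,calo} there is a unique global classical solution, and the energy
\[ c^2\int\!\!\int\gamma^{-1}f\,dp\,dx
   +\frac1{8\pi}\int\Big(\eps^2(\dt U)^2+|\nabla U|^2\Big)\,dx \]
is conserved. The energy bounds $c^2\|\mu\|_1$. Let $\chi(t)$ be smooth with $\chi=0$
for $t\le-2$ and $\chi=1$ for $t\ge-1$. The Cauchy data of $\cR(\chi\mu^-)$ at $t=0$
have compact support. For $t\ge0$ the function $\cR((1-\chi)\mu^-)$ is a free wave which
vanishes for $|x|<c(t+1)-R^\circ$. This region contains the set $|x|\le R^\circ+ct$, to
which the matter is restricted. So adding the free wave gives a one-to-one
correspondence between the solutions for the two sets of data, and it does not change
$f$. \qed


\section{Proof of Theorems \ref{main} and \ref{retthm}}\label{mainproof}

We speak of the {\em Cauchy case} if $I$ begins at $0$ and of the {\em retarded case}
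otherwise. In both cases the field is written as the retarded field of an approximate
source plus a correction $\theta$, and $\theta$ is found as a fixed point. Fix $N$,
$k\ge10$ and $R\ge R_0$, and let $8\eps R\le1$.
\medskip

\noindent
{\bf Step 1: The approximate field.} The function
$\nu^\flat=\int(g^\circ-g^{[N]}(0))\,dv$ is supported in $\{|\xi|\le R^\circ\}$ and is
${\cal O}(\eps^{N+1})$ in every $C^j$-norm. For $t\in I$ put
\[ \mu^\flat=\tau^{-3}\nu^\flat(x/\tau),\qquad \mu^a=\mu^{[N]}+\mu^\flat. \]
In the Cauchy case put $\mu^\flat=0$ and $\mu^a=\mu^-$ for $t<0$. By (\ref{past}), this
amounts to continuing each $\mu_n$ by its Taylor polynomial of degree $N-n$. The
continued function has locally bounded time derivatives up to order $N-n+1$. Let
$U^a=\cR\mu^a$. We claim that for every $\alpha$ and all $(t,x)\in\Omega_R$, $t\in I$,
\begin{equation}\label{Ua}
  |\partial_x^\alpha(U^a-U^{[N]})|+\eps\tau|\partial_x^\alpha\dt(U^a-U^{[N]})|
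  \le M\eps^{N+1}\tau^{-1-|\alpha|}.
\end{equation}

By (\ref{geometry}) below, only points with $|y|\le2R\tau$ contribute to the integrals
defining $U^a$ and $U^{[N]}$. For these points $\eps|x-y|\le3\eps R\tau\le\tau/2$. Expand
$\partial_x^\alpha\mu_n(t-\eps|x-y|,y)$ about $t$ up to order $N-n$. By (\ref{symbol})
the remainder is at most $M\eps^{N-n+1}\tau^{-3-|\alpha|}$, so that
\[ \Big|\partial_x^\alpha\Big(\cR\mu_n-\sum_{j\le N-n}\eps^jK_j\dt^j\mu_n\Big)\Big|
   \le M\eps^{N-n+1}\tau^{-1-|\alpha|}. \]
Expanding $\partial_x^\alpha\dt\mu_n$ to one order less, we bound the time derivative of
the same expression by $M\eps^{N-n}\tau^{-2-|\alpha|}$. We multiply by $\eps^n$ and sum
over $n$; the sums over $j$ add up to $U^{[N]}$.

The functions $\cR\partial_x^\alpha\mu^\flat$ and $\tau\cR\partial_x^\alpha\dt\mu^\flat$
are directly seen to be at most $M\eps^{N+1}\tau^{-1-|\alpha|}$. In the Cauchy case the
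jump of $\mu^\flat$ at $t=0$ adds to $\partial_x^\alpha\dt\cR\mu^\flat$ the term
\[ -\frac1t\int_{|x-y|=ct}\partial^\alpha\nu^\flat(y)\,dS_y. \]
In $\Omega_R$ it vanishes for $t\ge1$, and it is bounded by
$M\eps^{N+1}t^{-1}\min\{ct,R\}^2\le M\eps^N$. This proves (\ref{Ua}).

Let $F^a$ be the force of $U^a$. By (\ref{Ua}), $F^a-F^{[N]}={\cal O}(\eps^{N+1})$ in
$C^j(B_R)$ for every $j$, uniformly on $J$. Consider the residual
\[ r=\cL(F^a)G^{[N]}-\cT G^{[N]}
    =\cL(F^a-F^{[N]})G^{[N]}+\Big(\cL(F^{[N]})G^{[N]}-\cT G^{[N]}\Big). \]
By (\ref{VP}) and (\ref{LVP}), the last bracket is the part of degree greater than $N$
of $\cL(F^{[N]})G^{[N]}$, which is a polynomial in $\eps$. Hence (\ref{moment}) and
Propositions~\ref{newton} and \ref{hierarchy} give
\begin{equation}\label{residual}
  \|r(s)\|_{H^k}+\tau\Big\|\int r(s)\,d\eta\Big\|_{H^{k-1}}\le\eps^{N+1}\Pi(s).
\end{equation}
\medskip

\noindent
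{\bf Step 2: The fixed point.} For $\theta\in\cZ^k$ with $\|\theta\|_{\cZ^k}\le\delta_0$,
where $\delta_0\le1$, put $F=F^a+F[\theta]$. By (\ref{F1}), (\ref{F2}) and (\ref{Ua}),
\[ \|F\|_{L^2(J_\ell;H^k(B_R))}\le\Pi(\ell),\qquad
   \sup_{J\times B_R}|F-(E_0,0)|\le M(\eps+\delta_0). \]
Consider a characteristic of $\cT-\cL(F)$ which starts at $s=0$ with
$|x|,|v|\le R^\circ$. As long as $|\xi|,|v|\le R$, we have
$|dv/ds|\le\tau^{-1}(|E|+|\psi|)$, and so
\[ |v|\le R^\circ+\int_I\|\nabla U_0\|_\infty\,dt+M(\eps+\delta_0). \]
We fix $\delta_0$ and restrict $\eps$ so that the last term is at most $1$. Then
$|v|\le R_0-R^\circ-1$, and hence $|\xi|\le R_0-1$. By continuity these bounds hold on
all of $J$. Also $|d\eta/ds|\le M$. Thus the solution of
\[ \cT G=\cL(F)G,\qquad G(0)=g^\circ, \]
is confined, uniformly in $\theta$ and $\eps$. The coefficients of this equation lie
locally in $L^2_sH^k$ with $k>4$, so $G\in C(J;H^k)$ by the standard theory of linear
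transport equations \cite[Ch.~3]{bcd}. Define
\[ \Phi(\theta)=\int G\,d\eta-\nu^{[N]}-\nu^\flat. \]

The difference $D=G-G^{[N]}$ solves (\ref{lineq}) with $\bar G=G^{[N]}$ and the residual
$r$ of Step~1, and $\Phi(\theta)=\int(D(s)-D(0))\,d\eta$. By (\ref{residual}),
Proposition~\ref{linear} applies with $\varrho=M\eps^{N+1}$. It gives
\begin{equation}\label{selfmap}
  \tn{\Phi(\theta)}_k\le M_0\eps^{N+1}+\frac12\tn{\theta}_k,\qquad
  \|D(s)\|_{H^k}\le\Pi(s)\big(\eps^{N+1}+\tn{\theta}_k\big),
\end{equation}
with a constant $M_0$ independent of $\eps$ and $\theta$. For small $\eps$ the ball
${\cal B}=\{\tn{\theta}_k\le2M_0\eps^{N+1}\}$ lies in
$\{\|\theta\|_{\cZ^k}\le\delta_0\}$, and $\Phi$ maps it into itself.

Let $\theta,\theta'\in{\cal B}$, with densities $G,G'$. Then
\begin{equation}\label{diff}
  \cT(G-G')=\cL(F)(G-G')+\cL(F[\theta-\theta'])G',\qquad (G-G')(0)=0,
\end{equation}
and $\|G'(s)\|_{H^k}\le\Pi(s)$ by (\ref{selfmap}). Proposition~\ref{linear}, with $k-1$
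in place of $k$ and $\varrho=0$, shows that $\Phi$ is a contraction on ${\cal B}$ for the
norm $\tn{\cdot}_{k-1}$ if $\eps$ is small. The ball ${\cal B}$ is weakly compact in
$\cZ^k$ and therefore closed in $\cZ^{k-1}$. So $\Phi$ has a fixed point
$\theta\in{\cal B}$.
\medskip

\noindent
{\bf Step 3: The estimates.} For the fixed point, $\mu=\int g\,dv$ equals
$\mu^a+\tau^{-3}\theta$ on $I$, and $F$ is the force of
\[ U=\cR(\mu^a+\tau^{-3}\theta). \]
In the retarded case this says that $U=\cR\mu$. In the Cauchy case
\[ U=\cR\mu^-+\cR\big({\bf 1}_{t\ge0}(\mu-\mu^-)\big). \]
The second term is Duhamel's integral, which has zero Cauchy data. So by (\ref{pastdata})
the function $U$ solves (\ref{wave}) on $I$ and has the data (\ref{IC}). In both cases
$\mu\in C(I;C^2)$, whence $U\in C^2$ and $g\in C^1$. Since $|v|\le R_0<c$ on the support
of $g$, we have obtained a classical solution of (\ref{VN}). In the Cauchy case it is
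the solution from Proposition~\ref{global}.

From (\ref{selfmap}), (\ref{supZ}) and (\ref{F2}) we get
\[ \|(G-G^{[N]})(s)\|_{H^k}\le\eps^{N+1}\Pi(s),\qquad
   \|\theta(s)\|_{H^{k-1}}+\|(V[\theta],F[\theta])(s)\|_{H^{k-2}(B_R)}\le M\eps^{N+1}. \]
Together with (\ref{Ua}), Sobolev's embedding and $1+|s|\le M\ln(2+|t|)$, this is
(\ref{est}) with $k-4$ in place of $k$. As $k$ was arbitrary, (\ref{est}) follows.

On a bounded interval we insert $g=g^{[N]}+{\cal O}(\eps^{N+1})$ into
$f=\gamma^4g(t,x,\gamma p)$. The supports are bounded uniformly in $c$, and Taylor's
formula in $\eps$ gives (\ref{estf}). This proves Theorem~\ref{main}.
\medskip

\noindent
{\bf Step 4: Uniqueness in the retarded case.} Consider two solutions $G,G'$ of the
retarded system with datum $f^\circ$. Assume that they vanish outside $\Omega_R$ and
satisfy (\ref{est}) with $N=0$, $k=6$ and fixed $R$ and $M$. Their forces are bounded in
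$C^5(B_R)$. Hence $G$ and $G'$ are confined and are bounded by $\Pi$ in $H^6$. By
(\ref{moment}), $\theta=\nu-\nu'$ lies in $\cZ^5$, and $G-G'$ solves (\ref{diff}) with
$\theta$ in place of $\theta-\theta'$. Proposition~\ref{linear} with $\varrho=0$ gives
$\tn{\theta}_5\le\frac12\tn{\theta}_5$ for small $\eps$. So $\theta=0$ and $G=G'$.

This is the uniqueness assertion of Theorem~\ref{retthm}. By
Proposition~\ref{hierarchy}, the solutions constructed above for any $N$, $k\ge10$ and
$R\ge R_0$ satisfy (\ref{est}) also with $N=0$ and $k=6$. Therefore, for large $c$, they
coincide with the solutions constructed for $N=0$, $k=10$, $R=R_0$. The latter family
thus has the properties (a) and (b). \qed


\section{Proof of Theorems \ref{rad} and \ref{counter}}\label{radproof}

Put $e=\int\gamma^{-2}g\,dv=\int\gamma^{-1}f\,dp$ and
$\jmath=\int\gamma^{-2}vg\,dv=\int pf\,dp$. Multiplying (\ref{vlasov}) by $\gamma^{-2}$
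and by $\gamma^{-2}v$ and integrating by parts, we find
\begin{equation}\label{balance}
  \dt e+\nabla\cdot\jmath=\eps^2\mu\,\dt U,\qquad
  \frac d{dt}\int\jmath\,dx=-\int\mu\nabla U\,dx.
\end{equation}
The same computation applies to the formal power series. In particular, the coefficient
$e_2=\mu_2+\int v^2g_0\,dv$ of $\eps^2$ satisfies
\begin{equation}\label{e2}
  \dt e_2+\nabla\cdot\jmath_2=\mu_0\,\dt U_0.
\end{equation}
Let $m_n$, $\cD_n$, $\cI_n$ be the integrals of $\mu_n$, $x\mu_n$, $|x|^2\mu_n$ over
$\R^3$, and let $\cE_{\rm pot}=\frac12\int\mu_0U_0\,dx$. For (\ref{VP}) the quantities
$m_0$, $\dot\cD_0$ and $\cE_{\rm kin}+\cE_{\rm pot}$ are constant, and the virial
identity reads $\ddot\cI_0=4\cE_{\rm kin}+2\cE_{\rm pot}$. Integration of (\ref{e2}) gives
$\dot m_2+2\dot\cE_{\rm kin}=\dot\cE_{\rm pot}$. Consequently
\begin{equation}\label{monopole}
  \dot m_2+\frac16\,\cI_0^{(3)}=-3\dot\cE_{\rm kin}+\frac13\dot\cE_{\rm kin}
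  =-\frac83\,\dot\cE_{\rm kin}.
\end{equation}
\medskip

\noindent
{\bf Proof of Theorem \ref{rad}:} (a) The kernels of $K_1$, $K_3$, $K_5$ are $1$,
$\frac16|x-y|^2$, $\frac1{120}|x-y|^4$. Since $\dot m_0=0$, we have $U_1=K_0\mu_1$. So the
system for $g_1$ is homogeneous with zero data, and $g_1=0$, $U_1=0$ by uniqueness. Since
$\ddot\cD_0=0$, we next have $U_3=K_0\mu_3+\dot m_2+\frac16\cI_0^{(3)}$. The last two terms
do not depend on $x$, so the system for $g_3$ is homogeneous as well. Thus $g_3=0$, and
(\ref{monopole}) gives $U_3$. Finally
\[ W=\dot m_4+K_3\dt^3\mu_2+K_5\dt^5\mu_0 \]
is a polynomial in $x$. Its terms of degree three and four vanish, and its quadratic
part is
\[ \frac1{30}\,x\cdot Q^{(5)}x+\Big(\frac16m_2^{(3)}+\frac1{36}\cI_0^{(5)}\Big)|x|^2. \]
Now use (\ref{monopole}). The equation for $g_5$ is (\ref{LVP}) with $n=5$.

(b) By (\ref{balance}), $\dot\cE_{\rm mat}=\int\mu\,\dt U\,dx$. By (\ref{est}) and
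(\ref{symbol}) this is ${\cal O}(\tau^{-2})$, so the limits exist. We apply
Theorem~\ref{retthm} with $N=7$. Writing $\langle\cdot,\cdot\rangle$ for the scalar product
of $L^2(\R^3)$, we obtain
\begin{gather*}
  \cE_{\rm mat}(\infty)-\cE_{\rm mat}(-\infty)
  =\sum_{a+b+j\le6}\eps^{a+b+j}w_{abj}+{\cal O}(\eps^7), \\
  w_{abj}=\int_\R\langle\mu_a,K_j\dt^{j+1}\mu_b\rangle\,dt.
\end{gather*}
By (\ref{symbol}), $\langle\dt^i\mu_a,K_j\dt^{j-i}\mu_b\rangle={\cal O}(\tau^{-1})$ for
$0\le i\le j$. We may therefore integrate by parts in $t$ without boundary terms. As
$K_j$ is symmetric, $w_{abj}=(-1)^{j+1}w_{baj}$, and the terms with even $j$ cancel. For
$j=2l-1$,
\[ w_{abj}=(-1)^l\int_\R\langle\dt^l\mu_a,K_j\dt^l\mu_b\rangle\,dt. \]
We expand the polynomial kernels and use $\mu_1=\mu_3=0$, $\dot m_0=0$, $\ddot\cD_0=0$. The
only terms with odd $j$ and $a+b+j\le6$ which remain are
\begin{gather*}
  w_{221}=-\int_\R\dot m_2^2\,dt,\qquad
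  w_{023}=w_{203}=\frac16\int_\R\ddot\cI_0\,\ddot m_2\,dt
   =-\frac16\int_\R\cI_0^{(3)}\dot m_2\,dt, \\
  w_{005}=-\int_\R\Big(\frac1{30}|Q^{(3)}|^2+\frac1{36}\big(\cI_0^{(3)}\big)^2\Big)\,dt.
\end{gather*}
All of them carry the factor $\eps^5$, and their sum is
\[ -\int_\R\Big(\Big(\dot m_2+\frac16\cI_0^{(3)}\Big)^2+\frac1{30}|Q^{(3)}|^2\Big)\,dt. \]
With (\ref{monopole}) this is the asserted formula. If $f^\circ\ne0$, then
$\cE_{\rm pot}$ is negative and tends to zero as $t\to\infty$. Hence $\cE_{\rm kin}$ is not
constant, and the integral is positive. \qed

\noindent
{\bf Proof of Theorem \ref{counter}:} We first need a smooth, compactly supported
steady state of (\ref{VP}). For a function $\Psi\ge0$ vanishing on $]-\infty,0]$, let $y$
be the radial solution of
\[ \Delta y=-4\pi\int\Psi\Big(y-\frac{v^2}2\Big)\,dv,\qquad y(0)=1. \]
It is nonincreasing in $|x|$. For $\Psi(z)=\max\{z,0\}$ this is the Lane-Emden equation
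of index $5/2<5$, whose solution changes sign. By continuous dependence, $y$ still
changes sign if $\Psi$ is smooth and uniformly close to $\max\{z,0\}$. Then
$g_\ast=\Psi(y(x)-v^2/2)$ is a nonzero function in $C_c^\infty(\R^6)$. Let $\mu_\ast$ be
its spatial density and $U_\ast=K_0\mu_\ast$. The function $y+U_\ast$ is radial and
harmonic, hence constant, and so $g_\ast$ is a steady state.

Fix $w\in\R^3\setminus\{0\}$ and take $f^\circ(x,p)=g_\ast(x,p-w)$. Then
$g_0=g_\ast(x-wt,v-w)$, and $\cE_{\rm kin}$ and $\cE_{\rm pot}$ are constant. At $t=0$ we have
$\int e\,dx=\int\!\!\int\sqrt{1+\eps^2p^2}f^\circ\,dp\,dx$, while $\int\jmath\,dx$ does not
depend on $\eps$. Thus $\int e_2\,dx=\cE_{\rm kin}$ and $\int\jmath_2\,dx=0$ at $t=0$. Both
identities persist. For the first this follows from (\ref{e2}). For the second,
(\ref{balance}) gives
\[ \frac d{dt}\int\jmath_2\,dx=-\int\Big(\mu_0\nabla K_0\mu_2+\mu_2\nabla K_0\mu_0
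   +\mu_0\nabla K_2(w\cdot\nabla)^2\mu_0\Big)\,dx=0, \]
because $\nabla K_0$ and $\nabla K_2(w\cdot\nabla)^2$ are antisymmetric. Using (\ref{e2})
once more, together with spherical symmetry, we get
\begin{align*}
  \frac d{dt}\int(x-wt)\,e_2\,dx
  &=-w\,\cE_{\rm kin}-\int x\,\mu_\ast\,(w\cdot\nabla U_\ast)\,dx=-\kappa w, \\
  \kappa&=\cE_{\rm kin}+\frac13\int\mu_\ast\,x\cdot\nabla U_\ast\,dx>0.
\end{align*}
The difference $e_2-\mu_2$ is a function of $x-wt$. Choose $\zeta\in C_c(\R^3)$ with
$\zeta(x)=w\cdot x$ on ${\rm supp}\,\mu_\ast$, and put
$d_n(t)=\int\zeta(x-wt)\,\mu_n(t,x)\,dx$. Since ${\rm supp}\,g_2\subset{\rm supp}\,g_0$, we
have shown that
\begin{equation}\label{drift}
  d_2(t)=d_2(0)-\kappa|w|^2t.
\end{equation}

Let $N\ge2$, and suppose that $\|\mu(t)-\mu^{[N]}(t)\|_\infty=o(t)$ for some $c>2R^\circ$.
By Proposition~\ref{global}, $\int\zeta(x-wt)\mu\,dx$ is bounded in $t$. Hence
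$\sum_{n=0}^Nc^{-n}d_n(t)=o(t)$. If this happened for $N+1$ different values of $c$, then
inversion of a Vandermonde matrix would give $d_n(t)=o(t)$ for all $n\le N$. This
contradicts (\ref{drift}). \qed


\section{Appendix}\label{append}

\subsection{Estimates for the retarded field}

Let $R\ge1$ and $h=8\eps R\le1$. Suppose that $(t,x)\in\Omega_{2R}$, $(t',y)\in\Omega_R$
and $t-t'=\eps|x-y|$. Then $t-t'\le\eps R(3\tau+t-t')$, where $\tau=\tau(t)$. Therefore
\begin{equation}\label{geometry}
  0\le t-t'\le4\eps R\tau\le\frac\tau2,\qquad
  \frac\tau2\le\tau(t')\le\frac{3\tau}2,\qquad 0\le s-s'\le h.
\end{equation}

\begin{lemma}\label{field}
Let $\theta(s,\xi)$ vanish for $|\xi|>R$. Let $L=[s_0,s_1]$ have length at most one, and
put $L^h=[s_0-h,s_1]$. For $k\ge2$ let
\[ [\theta]_k=\Big\|\,\|\theta\|_{H^{k-1}}+\|\partial_s\theta\|_{H^{k-1}}
   +\tau^{-1}\|\theta\|_{H^k}\Big\|_{L^2(L^h)}. \]
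Then, with constants independent of $\eps$ and $L$,
\begin{itemize}
\item[(a)] $\|(V[\theta],F[\theta])\|_{L^2(L;H^j(B_{2R}))}
  \le M\|\theta\|_{L^2(L^h;H^j)}$ for $j\ge0$;
\item[(b)] $\|F[\theta]\|_{L^2(L;H^k(B_R))}\le M[\theta]_k$;
\item[(c)] $\sup_L\|(V[\theta],F[\theta])\|_{H^{k-2}(B_R)}\le M[\theta]_k$ if $L$ has
  length one.
\end{itemize}
\end{lemma}

\proof For $\eps=0$ these are standard estimates for Poisson's equation, so let $\eps>0$.

(a) If $\sigma$ vanishes for $|x|>d$ and $u=\cR\sigma$, then
\begin{equation}\label{led}
  d^{-1}\|u\|+\|\nabla u\|+\eps\|\dt u\|\le Md\,\|\sigma\|,
\end{equation}
where the norms are those of $L^2(\R\times B_d)$ and $M$ is an absolute constant. By
scaling it suffices to take $d=\eps=1$. The bound for $u$ follows from Young's inequality.
For the derivatives write $\sigma=\sum_i\sigma_i$ with $\sigma_i={\bf 1}_{[i,i+1[}(t)\sigma$.
By the energy inequality, the first derivatives of $\cR\sigma_i$ are bounded in
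$L^2(\R^3)$ by $M\|\sigma_i\|$ at every time. On $B_1$ the function $\cR\sigma_i$ vanishes
unless $i\le t\le i+3$. Summing the squares gives (\ref{led}).

Now let $\sigma=\tau^{-3}\theta$. By (\ref{geometry}) we may set $\theta=0$ outside $L^h$.
On $L^h$ the function $\tau$ is comparable to a constant $\tau_0$. Apply (\ref{led}) to
$\partial_x^\alpha\sigma$, $|\alpha|\le j$, with $d=MR\tau_0$, and pass to the variables
$(s,\xi)$.

(b) On $L\cap[-1,1]$ the claim follows from (a) with $j=k$. So let $|s|\ge1$ on $L$. The
scaling field is
\[ \Gamma=t\dt+x\cdot\nabla_x=\dot\tau\,\partial_s+\tau^{-2}\xi\cdot\nabla_\xi, \]
and $\tilde u=\Gamma u$ equals $\cR(\Gamma+2)\sigma$. The function
\[ \tilde\theta=\tau^3(\Gamma+2)\sigma
   =\dot\tau\,\partial_s\theta+\tau^{-2}\xi\cdot\nabla\theta+(2-3\dot\tau^2)\theta \]
is bounded in $L^2(L^h;H^{k-1})$ by $M[\theta]_k$. Put $\tilde V=\tau\tilde u$ and
$\tilde\psi=\eps\tau^2\dt\tilde u$. By (a), the functions $V=V[\theta]$, $\tilde V$,
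$\nabla\tilde V$ and $\tilde\psi$ are bounded in $L^2(L;H^{k-1}(B_{2R}))$ by $M[\theta]_k$.
We have
\[ t\dt u=\tilde u-x\cdot\nabla u,\qquad
   t^2\dt^2u=t\dt\tilde u-(1+x\cdot\nabla)(\tilde u-x\cdot\nabla u). \]
Insert the second identity into $\Delta u-\eps^2\dt^2u=4\pi\sigma$. With
$\beta=\eps/\dot\tau$ this gives
\[ \Delta V-\beta^2(1+\xi\cdot\nabla)\,\xi\cdot\nabla V
   =4\pi\theta+\beta\tilde\psi-\beta^2(1+\xi\cdot\nabla)\tilde V. \]
Since $|\beta|\le2\eps$, we have $|\beta\xi|\le1/2$ on $B_{2R}$. So for each fixed $s$ the
operator on the left is uniformly elliptic there. The interior elliptic estimate bounds
$V$ in $L^2(L;H^{k+1}(B_R))$ by $M[\theta]_k$. This proves (b), because $E=\nabla V$ and
$\psi=\beta(\tilde V-\xi\cdot\nabla V)$.

(c) We have $\dt u=\cR\dt\sigma$, and
$\tau^4\dt\sigma=(\partial_s-\dot\tau\,\xi\cdot\nabla-3\dot\tau)\theta$ is bounded in
$L^2(L^h;H^{k-2})$ by $M[\theta]_k$. By (a), the same bound holds in $L^2(L;H^{k-2}(B_R))$
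for $\tau^2\dt u$ and $\tau^3\dt(\nabla u,\eps\dt u)$. Since
$\partial_s=\tau\dt+\dot\tau\,\xi\cdot\nabla_\xi$, it follows with (a) that
$(V[\theta],F[\theta])$ is bounded in $H^1(L;H^{k-2}(B_R))$ by $M[\theta]_k$. \qed

For $\theta\in\cZ^k$ we sum (b) over unit intervals and use (\ref{supZ}). Together with
(c) this yields
\begin{align}
  \|F[\theta]\|_{L^2(J_\ell;H^k(B_R))}&\le M(1+\ell)^{1/2}Z_k(\theta;\ell+h),
  \label{F1}\\
  \sup_{s\in J}\|(V[\theta],F[\theta])(s)\|_{H^{k-2}(B_R)}&\le M\|\theta\|_{\cZ^k}.
  \label{F2}
\end{align}

\subsection{A Gronwall lemma}

\begin{lemma}\label{gronwall}
Let $y_0,\dots,y_k\ge0$ be locally bounded measurable functions of $s\ge0$ with sum $y$.
Let $P\ge0$ be nondecreasing, and let $\lambda\ge0$ satisfy
$\int_0^s\lambda\,ds'\le\Pi(s)$. If
\[ y_j(s)\le P(s)+\int_0^s\lambda\Big(\sum_{i<j}y_i+\tau^{-1}y\Big)\,ds'
   \qquad(0\le j\le k), \]
then $y(s)\le\Pi(s)P(s)$.
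\end{lemma}

\proof Put $\Lambda(s)=\int_0^s\lambda\,ds'$ and
$P_1(s)=P(s)+\int_0^s\lambda\tau^{-1}y\,ds'$. Induction on $j$ gives
$y_j\le(1+\Lambda)^jP_1$. Hence
\[ P_1(s)\le P(s)+(k+1)\int_0^s\tau^{-1}\lambda(1+\Lambda)^kP_1\,ds'. \]
Since $\tau=\cosh s$, the function $\tau^{-1}\lambda(1+\Lambda)^k$ is integrable on
$[0,\infty[$. Gronwall's inequality gives $P_1\le MP$. \qed

\subsection{Proof of Proposition \ref{linear}}\label{linproof}

We first estimate $D$ for $s\ge0$; negative $s$ are treated in the same way. Put
\[ y_j=\sum_{|\alpha|=j,\,|\beta|\le k-j}
   \|\partial_\xi^\alpha\partial_\eta^\beta D\|_{L^2},\qquad y=\sum_{j=0}^ky_j,\qquad
   \lambda=\Pi(s)\big(1+\|F(s)\|_{H^k(B_R)}\big). \]
Apply $\partial_\xi^\alpha\partial_\eta^\beta$ with $|\alpha|=j$ to (\ref{lineq}), and use
(\ref{structure}). The commutator with $a\cdot\nabla_\eta$ is a sum of terms
\[ \partial_\xi^{\alpha'}a\cdot\nabla_\eta\partial_\xi^{\alpha-\alpha'}
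   \partial_\eta^\beta D,\qquad 0\ne\alpha'\le\alpha. \]
If $|\alpha'|\le k-2$, we estimate the first factor in $L^\infty$. The second factor has
order at most $k$ and contains fewer than $j$ derivatives in $\xi$. If $|\alpha'|\ge k-1$,
then $j\ge4$ and the second factor has order at most two. We then estimate the first
factor in $L^2$ and the second in $L^\infty_\xi L^2_\eta\supset H^2_\xi L^2_\eta$. This
takes at most four derivatives of $D$, at most three of them in $\xi$. In both cases the
term is bounded in $L^2$ by $\lambda\sum_{i<j}y_i$.

All other commutators, the term with $b_0$, and the divergence of the transport field
carry a factor $\tau^{-1}$. Since $D$ is confined, the same product estimates bound their
contribution by $\lambda\tau^{-1}y$. Thus the $L^2$-estimate for transport equations gives
the hypothesis of Lemma~\ref{gronwall} with
\[ P(s)=M\varrho+M\int_0^s\big\|\cL(F[\theta])\bar G+r\big\|_{H^k}\,ds'. \]
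Moreover
$\|\cL(F[\theta])\bar G\|_{H^k}\le\Pi\,\|F[\theta]\|_{H^k(B_R)}\|\bar G\|_{H^{k+1}}$. With
(\ref{F1}) we arrive at
\begin{equation}\label{Dest}
  \|D(s)\|_{H^k}\le\Pi(s)\big(\varrho+Z_k(\theta;|s|+h)\big)\qquad(s\in J).
\end{equation}

Next we integrate (\ref{lineq}) over $\eta$. By (\ref{moment}),
\[ \tau\,\partial_s\theta^\sharp=-\nabla_\xi\cdot\int\eta D\,d\eta
   +\eps F\cdot\int qD\,d\eta+\eps F[\theta]\cdot\int q\bar G\,d\eta
   +\tau\int r\,d\eta. \]
Therefore
\begin{multline*}
  \tau\|\partial_s\theta^\sharp\|_{H^{k-1}}^2+\tau^{-1}\|\theta^\sharp\|_{H^k}^2 \\
  \le\tau^{-1}\Pi(s)\Big(\varrho^2+\big(1+\eps^2\|F\|_{H^k(B_R)}^2\big)\|D\|_{H^k}^2
  +\eps^2\|F[\theta]\|_{H^k(B_R)}^2\Big).
\end{multline*}
We integrate over $J_\ell$ and use (\ref{Dest}), (\ref{F1}) and
$\tau^{-1}\Pi(s)\le Me^{-|s|/2}$. For some constant $M_1$ the result is
\begin{equation}\label{Zest}
  Z_k(\theta^\sharp;\ell)^2\le M_1\Big(\varrho^2+\eps^2\|\theta\|_{\cZ^k}^2
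  +\int_0^\ell e^{-s/2}Z_k(\theta;s+h)^2\,ds\Big).
\end{equation}
The shift by $h$ is needed at negative times, where the retarded field depends on times
further away from $0$. It is absorbed by the choice of the norm. Define
\[ \omega(\ell)=16M_1\int_0^\ell e^{-s/2}\,ds,\qquad
   \tn{\theta}_k^2=\sup_{\ell\ge0}e^{-\omega(\ell)}Z_k(\theta;\ell)^2. \]
Since $0\le\omega\le32M_1$, this norm is equivalent to $\|\cdot\|_{\cZ^k}$. Since
$\omega(s+h)\le\omega(s)+16M_1h$, inequality (\ref{Zest}) implies
\[ \tn{\theta^\sharp}_k^2\le M_1\varrho^2
   +\Big(M_1\eps^2e^{32M_1}+\frac1{16}\,e^{16M_1h}\Big)\tn{\theta}_k^2. \]
As $h=8\eps R$, the bracket is at most $1/4$ for small $\eps$. Together with (\ref{Dest})
this proves the proposition. \qed


\end{document}
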